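\documentclass[11pt]{article}
\usepackage{mathrsfs}
\usepackage{mathtools}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{ex}[theorem]{Example}

\newcommand{\Diff}{\mathscr{D}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\diag}{diag}

\title{The exponential map of the group of homogeneous area-preserving diffeomorphisms of a wedge}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle
\numberwithin{equation}{section}

\begin{abstract}
We prove that the exponential map of scale-invariant ideal flows in a plane wedge is a proper Fredholm map
of odd degree when the opening angle is not a multiple of $\pi/2$. Every homogeneous area-preserving
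diffeomorphism of such a wedge is therefore the time-one map of an Euler flow. At the excluded angles some of these
diffeomorphisms are reached by no scale-invariant flow. For $m$-fold symmetric scale-invariant flows in the plane,
surjectivity holds exactly when $m\ge3$.
\end{abstract}

\section{Introduction}
\label{sec:Intro}

Let $M$ be a surface, possibly with boundary, filled with an ideal fluid. The velocity $v$ and the pressure $p$ obey
the Euler equations
\begin{equation}\label{eq:euler}
\partial_t v+\nabla_v v=-\operatorname{grad}p,\qquad \operatorname{div}v=0,\qquad v\parallel\partial M,
\end{equation}
and the positions of the particles at time $t$ define an area-preserving diffeomorphism $\eta(t)$ of $M$.
By Arnold \cite{Arnold66}, the curves $\eta(t)$ are the geodesics of the kinetic energy metric on the group of all such
diffeomorphisms. For compact $M$ the theorems of Ebin and Marsden \cite{EM70} and Wolibner \cite{Wolibner33} show that the
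exponential map $v(0)\mapsto\eta(1)$ is smooth and globally defined in the Sobolev class $H^s$, $s>2$, and that it is
invertible near zero.

The two-point problem asks whether this map is onto the identity component, that is, whether the fluid can be launched so as
to arrive at any prescribed configuration. It goes back to Shnirelman \cite{Shn85, Shn05} and is posed in the survey
\cite{KMS23}. The recent paper \cite{DHM26} records it as open even on the flat torus. Global results are available for Sobolev
metrics of high order \cite{MP10, BV17} and for some explicitly solvable models such as the Hunter--Saxton equation
\cite{Lenells07}.

One approach is through degree theory. The exponential map is Fredholm of index zero on closed surfaces
\cite{EMP06, Shn05, MP10}, and Benn, Misio{\l}ek and Preston \cite{BMP16} established the same property in the presence of a
boundary. On the torus, Heslin \cite{Heslin23} showed that a geodesic is as regular as its endpoints. A Fredholm map has a degree
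as soon as it is proper, and so the missing ingredient is an a priori bound on a flow in terms of its final configuration.
Conservation of vorticity gives no such bound, because the initial vorticity is the unknown.

In this paper we prove such a bound, with no smallness assumption, for the scale-invariant flows of Elgindi and Jeong
\cite{EJ20}. These are exact solutions of \eqref{eq:euler}, depending on an arbitrary function of one variable, which
describe the fluid near a corner or a centre of symmetry. Their long-time dynamics is rich; see \cite{EMS22, CFQ26, Suleiman26}.
In polar coordinates, let $M$ be a flat wedge or a flat cone,
$$
K_\alpha=\{r>0,\ \theta\in[0,\alpha]\}\qquad\text{or}\qquad C_\beta=\{r>0,\ \theta\in\R/\beta\Z\},
$$
and let $I$ be the range of $\theta$. Flows on $C_{2\pi/m}$ are the same as $m$-fold symmetric flows in the plane. We call
$M$ \emph{resonant} if $\alpha\in\frac\pi2\Z$, respectively $\beta\in\pi\Z$.

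The orientation- and area-preserving diffeomorphisms of $M$ that commute with dilations have the form
\begin{equation}\label{eq:phi}
\varphi_f(r,\theta)=\big(r f'(\theta)^{-1/2},\,f(\theta)\big).
\end{equation}
We write $\Diff^k(M)$ for the group of $C^k$ functions $f$ with $f'>0$ such that $f(0)=0$ and $f(\alpha)=\alpha$ on the wedge,
or $f(\theta+\beta)=f(\theta)+\beta$ on the cone. On the cone, $f$ thus prescribes the number of turns as well.
For a stream function $r^2G(t,\theta)$ the velocity is $v=-G_\theta\, r\partial_r+2G\,\partial_\theta$, the vorticity is a function
$g(t,\theta)$, and \eqref{eq:euler} becomes
\begin{equation}\label{eq:SI}
g_t+2Gg_\theta=0,\qquad G_{\theta\theta}+4G=g,\qquad G|_{\partial I}=0 .
\end{equation}
The particle map is $\eta(t)=\varphi_{\chi(t)}$, where $\chi_t=2G(t,\chi)$ and $\chi(0,x)=x$. By a \emph{scale-invariant flow}
we mean a function $G\in L^\infty([0,1];W^{2,\infty}(I))$, vanishing on $\partial I$, for which $g(t,\chi(t,x))=g_0(x)$ almost
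everywhere for some $g_0\in L^\infty(I)$. We say that the flow \emph{reaches} $f=\chi(1)$. On a nonresonant domain it is
determined by $g_0$, and we set $\exp(g_0)=\chi(1)$. Our main result is the following.

\begin{theorem}\label{thm:main}
Let $M$ be a nonresonant wedge or cone and let $k\ge1$. Then
$$
\exp\colon C^k(I)\to\Diff^{k+2}(M)
$$
is a smooth proper Fredholm map of index zero and of odd degree. In particular, every $f\in\Diff^{k+2}(M)$ is reached by a
scale-invariant flow. The initial vorticities of all such flows form a compact subset of $C^k(I)$, and for $f$ in an open dense
set their number is finite and odd.
\end{theorem}

The restriction on the angle is sharp.

\begin{theorem}\label{thm:res}
If $M$ is resonant, there is a real-analytic $f\in\Diff^\infty(M)$ which is reached by no scale-invariant flow.
\end{theorem}

The estimates also identify the configurations reached by rough flows. The second part below is the natural statement in the
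class of bounded vorticity, and covers $m$-fold symmetry for every $m\ge4$.

\begin{theorem}\label{thm:rough}
Let $M$ be nonresonant and let $f\in\Diff^1(M)$.
\begin{enumerate}
\item[(i)] $f$ is reached by a scale-invariant flow with $g_0\in BV(I)$ if and only if $f''\in BV(I)$.
\item[(ii)] If $\alpha\le\pi/4$, respectively $\beta\le\pi/2$, then $f$ is reached by a scale-invariant flow if and only if
$f''\in L^\infty(I)$, that is, if and only if $\varphi_f$ is bi-Lipschitz.
\end{enumerate}
\end{theorem}

As far as we know, this is the first infinite-dimensional class of unsteady Euler flows, without an explicit solution formula, in
which the two-point problem is solved for all data. We stress that the problem on a compact surface is not settled here.
The flows have infinite energy, we claim neither uniqueness nor minimality, and Theorem \ref{thm:res} excludes only
scale-invariant flows.

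Section \ref{sec:setup} constructs the exponential map and proves that it is Fredholm. Theorem \ref{thm:main} is proved in
Sections \ref{sec:prelim} and \ref{sec:boundary}, and the other two theorems in Sections \ref{sec:res} and \ref{sec:rough}.
The idea is to follow the image of the unit arc under the flow. This curve solves a Hill equation, and we show that its
potential is monotone in time at each point. The potential at every intermediate time is therefore trapped between
its initial and final values, however large the vorticity may be. Away from resonance, the Hill equation then controls the
whole curve.

\section{The setup: Lagrangian variables and the exponential map}
\label{sec:setup}

We recall what is needed about Fredholm maps. An invertible operator plus a compact one is Fredholm of index zero.
If $B$ and $BA$ are Fredholm then so is $A$, and $\operatorname{ind}BA=\operatorname{ind}B+\operatorname{ind}A$.
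A smooth map is Fredholm of index zero if all its derivatives are, and it is proper if preimages of compact sets are compact.
We use the following theorem of Smale \cite{Smale65}.

\begin{proposition}\label{prop:smale}
Let $\Phi$ be a smooth proper Fredholm map of index zero between connected open subsets of separable affine Banach spaces.
The regular values of $\Phi$ form an open dense set, each of them has finitely many preimages, and the parity of this number is
the same for all regular values.
\end{proposition}

We say that $\Phi$ has odd degree if this number is odd. A point outside the image is a regular value, so a map of odd degree is
onto. The proposition applies in our setting because $\Diff^{k+2}(M)$ is an open convex subset of a separable affine Banach space.

Given a scale-invariant flow, on any wedge or cone, put
$$
w=\chi_x,\qquad U=G\circ\chi,\qquad V=G_\theta\circ\chi,\qquad Y=\frac{w_x}{w},\qquad W(t,x)=\int_0^t w(s,x)\,ds .
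$$
Then
\begin{equation}\label{eq:lag}
\chi_t=2U,\qquad w_t=2Vw,\qquad U_x=Vw,\qquad V_x=(g_0-4U)\,w .
\end{equation}
Differentiating $\log w=2\int_0^tV\,ds$ in $x$ gives
\begin{equation}\label{eq:kelvin}
Y(t,x)=2\int_0^t\big(g_0(x)-4U(s,x)\big)\,w(s,x)\,ds .
\end{equation}
At $t=1$, with $f=\chi(1)$ and $W_1=W(1,\cdot)$, this reads
\begin{equation}\label{eq:end}
\frac{f''}{f'}=2W_1\,g_0-R,\qquad R=8\int_0^1Uw\,dt .
\end{equation}
Formula \eqref{eq:end} plays the role of the splitting of $d\exp$ into an invertible and a compact part in \cite{EMP06, BMP16}.

\begin{lemma}\label{lem:reg}
Suppose that $\|G(t)\|_{W^{2,\infty}}\le A$ for almost all $t$. Then $e^{-2A}\le w\le e^{2A}$, and the following hold.
\begin{enumerate}
\item[(a)] If $g_0\in C^j$ with $j\ge0$, then $w$ and $V$ are bounded in $C^{j+1}$ and $U$ is bounded in $C^{j+2}$, uniformly in
time, in terms of $A$ and $\|g_0\|_{C^j}$.
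\item[(b)] If $f=\chi(1)\in C^{k+2}$, then $g_0\in C^k$, with norm bounded in terms of $A$ and $\|f\|_{C^{k+2}}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The bounds on $w$ follow from $|V|\le A$. By \eqref{eq:lag} and \eqref{eq:kelvin}, the functions $U$, $V$ and $w$ are
uniformly Lipschitz in $x$. Suppose that $U$ and $w$ are bounded in $C^i$ for some $i\le j$. The last equation in \eqref{eq:lag}
bounds $V$ in $C^{i+1}$, the second then bounds $w$ in $C^{i+1}$, and the third bounds $U$ in $C^{i+2}$. This proves (a) by
induction.

For (b) we solve \eqref{eq:end} for $g_0$, using $W_1\ge e^{-2A}$. Since $W_1$ and $R$ are Lipschitz, $g_0$ is continuous.
If $g_0\in C^j$ with $j<k$, then $W_1,R\in C^{j+1}$ by (a), and hence $g_0\in C^{j+1}$.
\end{proof}

The next statement is a Lagrangian form of the well-posedness theorem of \cite{EJ20}. We include a proof, since we need all
nonresonant angles and smooth dependence on the data.

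\begin{proposition}\label{prop:cauchy}
Let $M$ be nonresonant and $k\ge1$. Each $g_0\in C^k(I)$ generates a unique scale-invariant flow, and
\begin{equation}\label{eq:Gbound}
\|G(t)\|_{W^{2,\infty}}\le C_M\|g_0\|_{L^\infty}.
\end{equation}
The map $\exp\colon C^k(I)\to\Diff^{k+2}(M)$ is smooth and $d\exp(0)$ is an isomorphism.
\end{proposition}

\begin{proof}
The last two equations in \eqref{eq:lag} say that $\Xi=2U+iV$ solves $\Xi_x=-2iw\Xi+iwg_0$. Therefore
\begin{equation}\label{eq:Xi}
\Xi(x)=e^{-2i\chi(x)}\Big(c_0+i\int_0^xg_0\,e^{2i\chi}w\,dy\Big).
\end{equation}
Let $\kappa$ be the value of the integral over all of $I$. Periodicity on the cone, or the condition $U|_{\partial I}=0$ on
the wedge, determines the constant:
\begin{equation}\label{eq:const}
c_0=\frac{i\kappa}{e^{2i\beta}-1},\qquad\text{respectively}\qquad c_0=i\,\frac{\operatorname{Im}(e^{-2i\alpha}\kappa)}{\sin2\alpha}.
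\end{equation}
Since $\int_Iw\,dx=|I|$, we get $|\Xi|\le C_M\|g_0\|_{L^\infty}$. Together with $G_{\theta\theta}=g-4G$ this gives
\eqref{eq:Gbound}.

Formulas \eqref{eq:Xi} and \eqref{eq:const} define a smooth map $(g_0,\chi)\mapsto\Xi$ from $C^k\times\Diff^{k+2}$ to $C^{k+1}$.
As $U_x=Vw$, the map $(g_0,\chi)\mapsto U$ is smooth into $C^{k+2}$. Thus $\chi_t=2U$ is a smooth ordinary differential
equation on $\Diff^{k+2}(M)$ with parameter $g_0$. By \eqref{eq:Gbound} and Lemma \ref{lem:reg}(a), along a solution $\chi_t$
stays bounded in $C^{k+2}$ and $w$ stays bounded below, so the solution exists up to $t=1$. The same lemma shows that every
scale-invariant flow with vorticity $g_0$ solves this equation, which gives uniqueness. Finally
$d\exp(0)h=2(\partial_\theta^2+4)^{-1}h$, and this is an isomorphism by nonresonance.
\end{proof}

On a nonresonant cone we can also write $G=\Gamma*g$, where
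\begin{equation}\label{eq:green}
\Gamma(\theta)=\frac{\cos(2\theta-\beta)}{4\sin\beta}\quad(0\le\theta\le\beta),\qquad \int_I\Gamma\,d\theta=\frac14 .
\end{equation}
Then $|4G-g_0(0)|\le4\|\Gamma\|_{L^1}\osc g_0$. Since $f(0)=2\int_0^1U(t,0)\,dt$, it follows that
\begin{equation}\label{eq:mean}
\|g_0\|_{L^\infty}\le2|f(0)|+\big(1+4\|\Gamma\|_{L^1}\big)\osc g_0 .
\end{equation}

\begin{proposition}\label{prop:fred}
If $M$ is nonresonant, then $\exp\colon C^k(I)\to\Diff^{k+2}(M)$ is Fredholm of index zero.
\end{proposition}

\begin{proof}
Let $N(f)=f''/f'$. Its derivative $dN(f)\xi=(\xi'/f')'$ maps the tangent space of $\Diff^{k+2}$ to $C^k$. On the wedge it is
an isomorphism. On the cone its kernel consists of the constants and its range of the functions with mean zero. In both cases the
index is zero.

By Proposition \ref{prop:cauchy}, $W_1$ and $R$ are smooth functions of $g_0\in C^k$ with values in $C^{k+1}$.
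Differentiating \eqref{eq:end} in the direction $h$ gives
$$
dN(f)\,d\exp(g_0)\,h=2W_1h+\big(2g_0\,dW_1(h)-dR(h)\big).
$$
The first term is invertible on $C^k$ because $W_1>0$. The second is compact because the inclusion $C^{k+1}\subset C^k$ is.
The claim follows from the composition rule.
\end{proof}

\section{Proof of Theorem 1: Preliminary Estimates}
\label{sec:prelim}

The main task is to bound $g_0$ in terms of $f$. We use the classical correspondence between circle diffeomorphisms and Hill
equations; see \cite{OT05}. For $f\in\Diff^3(M)$ define
$$
z_f=(f')^{-1/2}e^{if},\qquad Q[f]=(f')^2+\frac12\Big(\frac{f'''}{f'}-\frac32\Big(\frac{f''}{f'}\Big)^2\Big),
\qquad \sigma_f=Q[f]-1 .
$$
The curve $z_f$, regarded as a curve in $\R^2$, is the image of the unit arc under $\varphi_f$, developed in the plane.
The bracket in $Q[f]$ is the Schwarzian derivative of $f$.

\begin{lemma}\label{lem:hill}
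We have $z_f''=-Q[f]z_f$ and $\det(z_f,z_f')=1$. Consequently $Q[f]$ is unchanged when $\varphi_f$ is followed by a linear
area-preserving map.
\end{lemma}

\begin{proof}
With $w=f'$ and $Y=w'/w$ we have
\begin{equation}\label{eq:Q}
z_f'=\big(-\tfrac12Y+iw\big)z_f,\qquad Q[f]=w^2+\tfrac12Y'-\tfrac14Y^2 .
\end{equation}
The first identity gives $\det(z_f,z_f')=w|z_f|^2=1$. Differentiating it once more gives
$z_f''=(-\frac12Y'+\frac14Y^2-w^2)z_f$.
\end{proof}

Everything rests on the following identity, which holds for resonant domains as well.

\begin{proposition}\label{prop:key}
For a scale-invariant flow with $g_0\in C^1$,
\begin{equation}\label{eq:key}
Q[\chi(t)](x)=1+g_0'(x)\,W(t,x).
\end{equation}
In particular, if the flow reaches $f$, then for all $0\le t\le1$ and all $x$,
\begin{equation}\label{eq:trap}
g_0'(x)=\frac{\sigma_f(x)}{W_1(x)}\qquad\text{and}\qquad \big|Q[\chi(t)](x)-1\big|\le|\sigma_f(x)| .
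\end{equation}
\end{proposition}

\begin{proof}
By Lemma \ref{lem:reg}(a) we may differentiate \eqref{eq:kelvin} in $x$. Using \eqref{eq:lag} we find
$$
\partial_t(w^2)=4Vw^2,\qquad
\tfrac12\partial_tY_x=(g_0'-4Vw)w+(g_0-4U)wY,\qquad
\tfrac14\partial_t(Y^2)=(g_0-4U)wY .
$$
Inserting these into \eqref{eq:Q} gives $\partial_tQ[\chi(t)]=g_0'w$. Since $Q[\mathrm{id}]=1$ this proves \eqref{eq:key},
and \eqref{eq:trap} follows from $0\le W\le W_1$.
\end{proof}

It remains to bound $W_1$ from below. Let $Z(t,x)$ be the $2\times2$ matrix with columns $z$ and $z_x$, where $z=z_{\chi(t)}$.
By Lemma \ref{lem:hill},
$$
\det Z=1,\qquad Z_x=Z\begin{pmatrix}0&-Q\\1&0\end{pmatrix},\qquad Q=Q[\chi(t)] .
$$
By \eqref{eq:trap} the last matrix has operator norm at most $1+|\sigma_f|$. Gronwall's inequality therefore gives
\begin{equation}\label{eq:transfer}
\big\|Z(t,x)^{-1}Z(t,x')\big\|\le\exp\big(|I|+\|\sigma_f\|_{L^1(I)}\big)\qquad\text{for } 0\le x'-x\le|I| .
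\end{equation}
Moreover $|z|\le\|Z\|$ and $1=\det(z,z_x)\le|z|\,\|Z\|$. Since $w=|z|^{-2}$, this means that
\begin{equation}\label{eq:wZ}
\|Z\|^{-2}\le w\le\|Z\|^{2}.
\end{equation}
Estimate \eqref{eq:transfer} determines $Z$ up to a bounded factor and an unknown matrix in $SL_2(\R)$ that depends on time.
This matrix has to be controlled by the geometry of the domain. We write $\mathcal R_\theta$ for the rotation by $\theta$ and
put $J=\mathcal R_{\pi/2}$.

\begin{proposition}\label{prop:cone}
Let $M=C_\beta$ be nonresonant. If a flow with $g_0\in C^1$ reaches $f$, then
$$
\Lambda^{-1}\le w\le\Lambda\qquad\text{and}\qquad|g_0'|\le\Lambda|\sigma_f|,\qquad\text{where}\quad
\Lambda=\frac{1+\exp(\beta+\|\sigma_f\|_{L^1})}{|\sin\beta|}.
$$
\end{proposition}

\begin{proof}
Since $\chi(t,x+\beta)=\chi(t,x)+\beta$, we have $Z(t,x+\beta)=\mathcal R_\beta Z(t,x)$. Every matrix of determinant one
satisfies $Z^{-1}J=JZ^{\mathrm T}$. Hence, with $Z=Z(t,x)$,
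$$
Z^{-1}Z(t,x+\beta)=Z^{-1}\mathcal R_\beta Z=\cos\beta\,\mathrm{Id}+\sin\beta\,JZ^{\mathrm T}Z .
$$
By \eqref{eq:transfer} we obtain $\|Z\|^2=\|Z^{\mathrm T}Z\|\le\Lambda$. Now apply \eqref{eq:wZ} and \eqref{eq:trap}.
\end{proof}

On a wedge there is no periodicity, and $\sigma_f$ alone cannot be enough. The simplest flows show what replaces it.

\begin{ex}\upshape
Let $g_0\equiv\gamma$ be constant on a nonresonant wedge. The flow is steady and linear, with
$$
G=\frac\gamma4\Big(1-\frac{\cos(2\theta-\alpha)}{\cos\alpha}\Big),\qquad w(t,0)=e^{-\gamma t\tan\alpha}.
$$
Here $Q\equiv1$ at all times, whatever the value of $\gamma$. The vorticity is recorded instead by the shear along the wall:
by \eqref{eq:kelvin}, $Y(t,0)=2\gamma W(t,0)$. This quantity is again monotone in time, and it determines the stretching through
$$
w(t,0)=1-\tfrac12Y(t,0)\tan\alpha .
$$
The relation degenerates as $\alpha\to\pi/2$. Indeed, the maps $\diag(\lambda,\lambda^{-1})$ preserve the quadrant and stretch
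its walls arbitrarily, while both $\sigma_f$ and $Y|_{\partial I}$ vanish for them.
\end{ex}

\section{Proof of Theorem 1: Estimates at the Boundary}
\label{sec:boundary}

On the walls of a wedge we have $U=0$, so \eqref{eq:kelvin} becomes
\begin{equation}\label{eq:wall}
Y(t,x)=2g_0(x)\,W(t,x),\qquad x\in\{0,\alpha\}.
\end{equation}
This is the boundary counterpart of \eqref{eq:key}. It shows that $|Y(t,x)|\le|f''(x)/f'(x)|$ at both walls and at all times.

\begin{proposition}\label{prop:wedge}
Let $M=K_\alpha$ be nonresonant, and suppose that a flow with $g_0\in C^1$ reaches $f$. Put
$$
B=\frac{|f''(0)|}{2f'(0)}+\frac{|f''(\alpha)|}{2f'(\alpha)},\qquad
E=\exp\big(\alpha+\|\sigma_f\|_{L^1}+B\big),\qquad
\Lambda=\frac{2E^4}{|\sin2\alpha|}.
$$
Then $\Lambda^{-1}\le w\le\Lambda$, and
$$
|g_0'|\le\Lambda|\sigma_f|,\qquad\|g_0\|_{L^\infty}\le\Lambda\big(B+\|\sigma_f\|_{L^1}\big).
$$
\end{proposition}

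\begin{proof}
Fix $t$. For $x\in\{0,\alpha\}$ let $y_x=w(t,x)^{-1/2}$ and
$$
D_x=\begin{pmatrix}y_x&0\\0&y_x^{-1}\end{pmatrix},\qquad
S_x=\begin{pmatrix}1&-\frac12Y(t,x)\\0&1\end{pmatrix}.
$$
Since $\chi(t,0)=0$ and $\chi(t,\alpha)=\alpha$, formula \eqref{eq:Q} gives
$$
Z(t,0)=D_0S_0,\qquad Z(t,\alpha)=\mathcal R_\alpha D_\alpha S_\alpha .
$$
We have $\|S_x^{\pm1}\|\le\exp(\frac12|Y(t,x)|)$, and \eqref{eq:wall} shows that the product of these two bounds is at most $e^B$.
By \eqref{eq:transfer}, the matrix
$$
S_0\,Z(t,0)^{-1}Z(t,\alpha)\,S_\alpha^{-1}=D_0^{-1}\mathcal R_\alpha D_\alpha
=\begin{pmatrix}
y_0^{-1}y_\alpha\cos\alpha&-y_0^{-1}y_\alpha^{-1}\sin\alpha\\[2pt]
y_0\,y_\alpha\sin\alpha&y_0\,y_\alpha^{-1}\cos\alpha
\end{pmatrix}
$$
thus has norm at most $E$. Multiplying the two entries in each row eliminates $y_\alpha$ and gives
$$
y_0^{\pm2}\,|\sin\alpha\cos\alpha|\le E^2 .
$$
Hence $\|D_0\|^2\le2E^2/|\sin2\alpha|$. Using \eqref{eq:transfer} once more, for every $x\in I$ we get
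$$
\|Z(t,x)\|^2\le\|D_0\|^2\,\big\|S_0\,Z(t,0)^{-1}Z(t,x)\big\|^2\le\Lambda .
$$
The bounds on $w$ and $g_0'$ follow from \eqref{eq:wZ} and \eqref{eq:trap}. Finally \eqref{eq:wall} gives
$|g_0(0)|\le\Lambda B$, and we integrate the bound on $g_0'$.
\end{proof}

\begin{proposition}\label{prop:proper}
If $M$ is nonresonant, then $\exp\colon C^k(I)\to\Diff^{k+2}(M)$ is proper.
\end{proposition}

\begin{proof}
Suppose that $f_n=\exp(g_n)$ converges in $\Diff^{k+2}(M)$. Then $\sigma_{f_n}$ and $f_n''/f_n'$ are uniformly bounded.
By Proposition \ref{prop:wedge}, or by Proposition \ref{prop:cone} and \eqref{eq:mean}, the sequence $g_n$ is bounded in $L^\infty$.
By \eqref{eq:Gbound} and Lemma \ref{lem:reg} it is bounded in $C^k$. The same lemma shows that the corresponding functions
$W_{1,n}$ and $R_n$ are bounded in $C^{k+1}$ and that $W_{1,n}$ is bounded away from zero. Along a subsequence they converge
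in $C^k$, and then so does
$$
g_n=\frac{f_n''/f_n'+R_n}{2W_{1,n}}.\qedhere
$$
\end{proof}

We can now finish the proof of Theorem \ref{thm:main}. By Propositions \ref{prop:cauchy}, \ref{prop:fred} and \ref{prop:proper},
the map $\exp$ satisfies the hypotheses of Proposition \ref{prop:smale}. We compute its degree at the identity.
If $\exp(g_0)=\mathrm{id}$, then $g_0$ is constant by \eqref{eq:trap}. This constant is zero, by \eqref{eq:wall} on the wedge and by
\eqref{eq:mean} on the cone. Since $d\exp(0)$ is an isomorphism, the identity is a regular value with exactly one preimage.
The degree is therefore odd and $\exp$ is onto. By Lemma \ref{lem:reg}(b), every scale-invariant flow that reaches
$f\in\Diff^{k+2}(M)$ has $g_0\in C^k$. The initial vorticities of these flows thus form the compact set $\exp^{-1}(f)$.
This proves Theorem \ref{thm:main}.

\section{Proof of Theorem 2: Resonant Angles}
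\label{sec:res}

At resonance the vorticity must be orthogonal to $\sin2\theta$ at all times, while \eqref{eq:trap} dictates the sign of its
derivative. We construct one map for which these two requirements conflict on every resonant domain.

Let $h$ be the increasing analytic function with $h(0)=0$ and $\tan h(x)=3^{-1/2}\tan x$. Then $\varphi_h$ is a diagonal linear
map, and
$$
\cos2h(x)=\mu(\cos2x),\qquad \mu(s)=\frac{2s+1}{s+2}.
$$
For small $\varepsilon>0$ put
$$
f(x)=h(x+\varepsilon\sin4x).
$$
This function is odd, satisfies $f(x+\pi)=f(x)+\pi$, and fixes the multiples of $\pi/2$. It therefore belongs to
$\Diff^\infty(M)$ for every resonant $M$.

\begin{lemma}\label{lem:psi}
If $\varepsilon$ is small, there are constants $a$ and $b$ such that $\Psi(x)=\cos2f(x)-a-b\cos2x$ satisfies
$\Psi\sigma_f\ge0$ on $\R$ and $\Psi\sigma_f\not\equiv0$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:hill} the factor $h$ does not affect $\sigma_f$, so
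$$
\sigma_f=-24\varepsilon\cos4x+O(\varepsilon^2)\qquad\text{in }C^1 .
$$
Thus $\sigma_f$ has exactly two zeros $x_1<x_2$ in $[0,\pi/2]$. It is positive between them and negative on the rest of that
interval.

Let $s=\cos2x$. We have $\sin^24x=4s^2(1-s^2)$ and $\sin2x\sin4x=2s(1-s^2)$. Expanding in $\varepsilon$, we see that
$\cos(2x+2\varepsilon\sin4x)$ is an entire function of $(s,\varepsilon)$, equal to $s$ when $\varepsilon=0$. Hence
$\cos2f(x)=F(s)$, where $F\to\mu$ in $C^2[-1,1]$ as $\varepsilon\to0$. Since $\mu''<0$, the function $F$ is strictly concave for small
$\varepsilon$. Let $a+bs$ be its secant through the points $s=\cos2x_1$ and $s=\cos2x_2$. Then $\Psi$ has the sign of
$\sigma_f$ on $[0,\pi/2]$. Both functions are even and $\pi$-periodic, so the same is true on $\R$.
\end{proof}

Suppose first that a scale-invariant flow on $C_\beta$, with $\beta\in\pi\Z$, reaches $f$. By Lemma \ref{lem:reg}(b) we have
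$g_0\in C^1$. The function $\sin2\theta$ is $\beta$-periodic and is annihilated by $\partial_\theta^2+4$. Therefore
$$
0=\int_Ig\sin2\theta\,d\theta=\int_Ig_0\,w\sin2\chi\,dx=\frac12\int_Ig_0'(x)\cos2\chi(t,x)\,dx
$$
for almost all $t$. The last expression is continuous in $t$, so it vanishes at $t=0$ and at $t=1$. Since also
$\int_Ig_0'\,dx=0$, we obtain $\int_I\Psi g_0'\,dx=0$. On the other hand, \eqref{eq:trap} and Lemma \ref{lem:psi} give
$$
\int_I\Psi g_0'\,dx=\int_I\frac{\Psi\sigma_f}{W_1}\,dx>0,
$$
which is a contradiction.

Now suppose that a scale-invariant flow on a resonant wedge $K_\alpha$ reaches $f$. Because $G$ vanishes on the walls, its odd
$2\alpha$-periodic extension is a scale-invariant flow on the resonant cone $C_{2\alpha}$. This flow also reaches $f$, which we have
just shown to be impossible. This proves Theorem \ref{thm:res}.

\section{Proof of Theorem 3: Rough Configurations}
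\label{sec:rough}

The conditions on $f$ are necessary by \eqref{eq:end}, because $W_1$, $R$ and $f'$ are Lipschitz for every scale-invariant flow.
For the converse in part (ii) we need a bound that does not involve third derivatives of $f$. It uses the convexity in time of
$w^{-1/2}$, which was discovered by Elgindi, Murray and Said \cite{EMS22}. We reproduce their computation in the first half of the
proof.

\begin{proposition}\label{prop:thin}
Let $0<\beta\le\pi/2$. There is a constant $q=q(\beta)<1$ such that every smooth flow on $C_\beta$ that reaches $f$ satisfies
$$
\osc g_0\le\frac{\|f''/f'\|_{L^\infty}}{(1-q)\min f'} .
$$
\end{proposition}

\begin{proof}
The function $y=w^{-1/2}$ satisfies $y_t=-Vy$. Hence
$$
y_{tt}=c(t,\chi)\,y,\qquad\text{where}\quad c=G_\theta^2-G_{t\theta}-2GG_{\theta\theta}.
$$
By \eqref{eq:SI} we have $(\partial_\theta^2+4)G_{t\theta}=-2(Gg_\theta)_\theta$. Expanding, all other terms cancel and we find
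$$
c_{\theta\theta}+4c=12\,G_\theta^2 .
$$
For $\beta\le\pi/2$ the kernel \eqref{eq:green} is nonnegative, so $c\ge0$ and $y$ is convex in $t$. It follows that
$w\ge\min(1,f')\ge\min f'$.

Next, $4\Gamma$ is a continuous probability density on the circle $I$ with at most one zero. Any two of its translates overlap, so
by compactness
$$
q=\max_{\theta_1,\theta_2}\ \frac12\int_I\big|4\Gamma(\theta_1-\theta)-4\Gamma(\theta_2-\theta)\big|\,d\theta<1 .
$$
Since $4G=4\Gamma*g$ and the range of $g$ is conserved, we obtain
$$
\min g_0\le4G\le\max g_0\qquad\text{and}\qquad\osc 4G(t)\le q\osc g_0 .
$$
Let $g_0$ attain its maximum at $x_+$ and its minimum at $x_-$. The integrand in \eqref{eq:kelvin} is nonnegative at $x_+$ and
nonpositive at $x_-$. Therefore
$$
Y(1,x_+)-Y(1,x_-)\ge2\min f'\int_0^1\big(\osc g_0-4U(t,x_+)+4U(t,x_-)\big)\,dt\ge2(1-q)\min f'\,\osc g_0 .
$$
The left side is at most $2\|f''/f'\|_{L^\infty}$.
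\end{proof}

Now let $f$ satisfy the condition in (i) or (ii). On a wedge, extend $f-\mathrm{id}$ to an odd $2\alpha$-periodic function and set
$\beta=2\alpha$. The extension has the same regularity, and $C_\beta$ is nonresonant. Mollifying with an even nonnegative kernel
gives smooth maps $f_n\in\Diff^\infty(M)$ such that $f_n\to f$ in $C^1$, $f_n'\ge\min f'$, and $f_n''$ is bounded in $L^\infty$.
In case (i) the sequence $f_n'''$ is also bounded in $L^1$, and hence so is $\sigma_{f_n}$.

By Theorem \ref{thm:main}, each $f_n$ is reached by a flow $\chi_n$ on $M$ with some initial vorticity $g_n$. On a wedge we extend
this flow to $C_\beta$ by odd reflection. In either case it is smooth on $C_\beta$, by Lemma \ref{lem:reg}(b).
Proposition \ref{prop:cone} and \eqref{eq:mean} bound $g_n$ in $BV$ in case (i). Proposition \ref{prop:thin} and \eqref{eq:mean}
bound it in $L^\infty$ in case (ii).

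By \eqref{eq:Gbound}, \eqref{eq:lag} and \eqref{eq:kelvin}, the functions $\chi_n$ and $\partial_x\chi_n$ are uniformly Lipschitz in
$(t,x)$, and $\partial_x\chi_n$ is bounded away from zero. Along a subsequence, $\chi_n\to\chi$ in $C([0,1];C^1)$ and $g_n\to g_0$
weakly-$*$ in $L^\infty$, with $g_0\in BV$ in case (i). We may pass to the limit in \eqref{eq:Xi}, \eqref{eq:const} and the equation
$\chi_t=2U$. The limit $G=U\circ\chi^{-1}$ is then a scale-invariant flow with initial vorticity $g_0$, odd in the case of a wedge,
and $\chi(1)=f$. This proves Theorem \ref{thm:rough}.

\begin{rem}\upshape
The proofs of Lemma \ref{lem:reg} and Proposition \ref{prop:key} are local in $x$. If $\varphi_f$ is linear on a subsector, then
$\sigma_f=0$ there, and so the initial vorticity of any scale-invariant flow that reaches $f$ is constant there. By Theorem
\ref{thm:rough}(i), every homogeneous piecewise linear area-preserving homeomorphism of a nonresonant domain that preserves
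orientation is thus reached by a flow consisting of finitely many vortex patches that meet at the vertex.
\end{rem}

\end{document}
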